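\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\sfb}{{\sf b}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haus}{\mathcal H^n}
\newcommand{\Leb}{\mathcal L^n}
\newcommand{\Fin}{\mathcal F}
\newcommand{\Def}{\mathcal D}
\newcommand{\Cut}{{\rm Cut}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Div}{{\rm Div}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\tc}{t_{\rm cut}}

\title{Volume convergence for Finsler manifolds with Ricci curvature bounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

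\begin{document}
\maketitle

\begin{abstract}
We prove that the Holmes--Thompson volume is continuous under Gromov--Hausdorff convergence of reversible Finsler $n$-manifolds with Ricci curvature bounded from below and bounded uniformity constant. Nothing is assumed about the limit space, the volumes or the $S$-curvature.

This extends the volume convergence theorem of Colding and Cheeger--Colding to Finsler geometry. If the $S$-curvature is bounded as well, we also obtain convergence of the Hausdorff measures and topological stability.
\end{abstract}

\tableofcontents

\section{Introduction}
The structure theory of non-collapsed Ricci limit spaces rests on the following result (\cite{Colding97}, \cite{CC97}):
\begin{theorem}[Colding, Cheeger--Colding]\label{thm:colding}
Let $(M_i,o_i)$ be complete Riemannian $n$-manifolds with a common lower bound on the Ricci curvature, converging to $(X,o)$ in the pointed Gromov--Hausdorff sense. Then:
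\begin{itemize}
\item[i)] the volume measures converge to the Hausdorff measure $\Haus$ of $X$,
\item[ii)] if $X$ is a closed Riemannian $n$-manifold, then $M_i$ is diffeomorphic to $X$ for large $i$.
\end{itemize}
\end{theorem}
The main case of $(i)$ is that of a ball close to a Euclidean one. There one replaces $n$ distance functions by harmonic ones and deduces from Bochner's formula that their gradients are almost parallel and almost orthonormal. The resulting map to $\R^n$ has Jacobian close to one, and a degree argument shows that it is almost onto. The statement has since been extended, for instance, to non-collapsed ${\sf RCD}$ spaces \cite{DPG18} and to Kato bounds on the Ricci curvature \cite{CMT24}. In these settings the tangent norms still come from scalar products.

\bigskip

Here we ask whether the scalar product is needed, that is, whether Theorem \ref{thm:colding} holds for Finsler manifolds. For these, volume comparison and Gromov--Hausdorff precompactness go back to Shen \cite{Shen97}, see also \cite{Ohta09} and \cite{KZ22}. Among spaces which need not be infinitesimally Hilbertian, the non-collapsed ${\sf MCP}(K,N)$ ones have recently been shown to be rectifiable (\cite{MMR25}, \cite{Li26}). To our knowledge, however, the problem of volume convergence has remained open, even when the limit is a Riemannian manifold.

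For $n\geq2$, $K\geq 0$ and $\Lambda\geq 1$ let $\Fin(n,K,\Lambda)$ be the class of complete, connected, smooth and reversible Finsler $n$-manifolds $(M,F)$, without boundary, such that
\[
\Ric(v)\geq-(n-1)K\qquad\text{and}\qquad g_v\leq\Lambda g_w
\]
for all unit vectors $v,w$ based at the same point. Here $g_v$ is the fundamental tensor, and the least such $\Lambda$ is the \emph{uniformity constant}. The Riemannian case is $\Lambda=1$.

A Finsler manifold carries several natural volumes. The one relevant to us is the \emph{Holmes--Thompson measure} $\mm$, i.e.\ the symplectic volume of the unit codisc bundle divided by the volume $\omega_n$ of the Euclidean unit ball. It makes sense on any $n$-rectifiable metric space (see Section \ref{se:rect}). Our main result is:
\begin{theorem}\label{thm:main}
Let $M_i\in\Fin(n,K,\Lambda)$ and assume that $(M_i,o_i)\to(X,o)$ in the pointed Gromov--Hausdorff sense. Then $X$ is $n$-rectifiable and the Holmes--Thompson measures of the $M_i$'s converge weakly to that of $X$. In particular, the volume of $B_1(o_i)$ tends to $0$ if and only if $\Haus(X)=0$.
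\end{theorem}
The Hausdorff measure is tied to the geodesic flow through its $S$-curvature, which vanishes on Riemannian and, more generally, on Berwald manifolds. With a bound on it we obtain counterparts of both points of Theorem \ref{thm:colding}:
\begin{theorem}\label{thm:S}
In the situation of Theorem \ref{thm:main}, assume also that $|S_i|\leq\kappa$ on unit vectors, for some $\kappa$ independent of $i$. Then:
\begin{itemize}
\item[i)] the measures $\Haus$ of the $M_i$'s converge weakly to the measure $\Haus$ of $X$,
\item[ii)] if $X$ is a closed Finsler $n$-manifold, then $M_i$ is homeomorphic to $X$ for large $i$.
\end{itemize}
\end{theorem}

The Riemannian proof meets three obstacles. The Hessian estimates for different distance functions refer to different Riemannian metrics; accordingly, Ohta's splitting theorem \cite{Ohta15} does not give an isometric splitting. Next, the volume of a norm cannot be read from $n$ covectors. Finally, there may be no measure with vanishing $S$-curvature \cite{Ohta11}, so that the usual sharp Bishop--Gromov inequality is not available in Theorem \ref{thm:main}.

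We use neither harmonic functions nor almost splitting. Instead we study the distance as a function of both of its variables:
\begin{itemize}
\item[-] The triangle inequality bounds the mixed second derivatives of $\sfd(x,y)$, cut locus included, by the defects in the Laplacian comparison at $x$ and at $y$. At scales where these defects are small on average, the map $L_x(y):=-\partial_x\frac12\sfd^2(x,y)\in T_x^*M$ is therefore Lipschitz outside a small set, for most $x$.
\item[-] Since $L_x$ is injective, its Lipschitz replacement has degree one. This excludes collapsing, shows that most geodesics minimize for a long time, and gives bi-Lipschitz charts in the limit.
\item[-] We integrate the determinant of the mixed Hessian of a regularization of $\frac12\sfd^2$ in two ways. Integrating first in $y$ gives the Holmes--Thompson volume, by the previous step. Integrating first in $x$ gives a quantity which passes to the limit, by the weak continuity of Jacobians.
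\end{itemize}

\bigskip

Several ingredients have a history. Degree arguments are central in the Riemannian case (\cite{Colding97}, \cite{Cheeger01}; see \cite{MP17} for the oriented version). That the Holmes--Thompson volume can be computed from distances through Stokes' theorem is a basic tool in the work of Burago--Ivanov \cite{BI02} and Ivanov \cite{Ivanov11} on filling volumes. The proof of point $(ii)$ of Theorem \ref{thm:S}, given in the appendix, combines our charts with a filling scheme in the spirit of Perelman \cite{Perelman94} and with controlled topology as in \cite{GPW90}.

We do not know whether reversibility or the bound on $\Lambda$ can be dropped, nor whether the bound on $S$ is necessary in Theorem \ref{thm:S}.

\section{Preliminaries}
Our references are \cite{BCS00} and \cite{Shen01} for Finsler geometry and \cite{AFP00} for $BV$ functions. Unless otherwise stated, $C,c$ are positive constants depending only on $n$ and $\Lambda$.

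\subsection{Polar coordinates}
Let $M\in\Fin(n,K,\Lambda)$, with distance $\sfd$ and dual norm $F^*$, and put $\sfd_x:=\sfd(x,\cdot)$. Patching fundamental tensors with a partition of unity we get a Riemannian metric $\hat g$ with $\Lambda^{-1}F^2\leq\hat g\leq\Lambda F^2$. Norms of tensors, total variations, Jacobians and the Lebesgue measure $\Leb$ on $T_xM$ and $T_x^*M$ refer to $\hat g$. In local coordinates
\[
\d\mm=\omega_n^{-1}\Big(\int_{\{F^*(x,\cdot)\leq1\}}\d p\Big)\d x,\qquad\qquad\d\Haus=\omega_n\Big(\int_{\{F(x,\cdot)\leq1\}}\d v\Big)^{-1}\d x,
\]
the second formula being due to Busemann \cite{Busemann47}. These measures and the volume elements of $\hat g$ and of the $g_v$'s agree up to a factor $C$.

The cut locus $\Cut\subset M\times M$ is closed and symmetric, its sections $\Cut(x)$ are negligible, and $\sfd$ is smooth outside $\Cut$ and the diagonal. We put $M_x:=M\setminus(\Cut(x)\cup\{x\})$. Off the diagonal $\sfd$ is locally semiconcave in charts. Indeed, if $z$ is a midpoint of $x,y$, then $(x',y')\mapsto\sfd(x',z)+\sfd(z,y')$ touches $\sfd$ from above at $(x,y)$, with locally uniform $C^2$ bounds.

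If $u$ is smooth and $F^*(\d u)=1$, its shape operator is $U_u\xi:=D^{w}_\xi\nabla u$, where $w=\nabla u$. Reversibility gives $U_{-u}=-U_u$. In coordinates, $U_u$ is $g_w^{-1}\partial^2u$ plus terms depending only on the point and on $\d u$. Hence at a point where two such functions have the same differential
\begin{equation}\label{eq:hessdiff}
{\rm Hess}(u_1-u_2)=g_w\big((U_{u_1}-U_{u_2})\,\cdot\,,\cdot\big).
\end{equation}

Let $S_x\subset T_xM$ be the unit sphere and $\sigma_x$ the volume measure of the metric induced on it by $v\mapsto g_v$, so that $c\leq\sigma_x(S_x)\leq C$. For $v\in S_x$ let $\gamma_v$ be the geodesic with initial velocity $v$ and $\tc(v)$ its cut time. In a parallel orthonormal frame of $\dot\gamma_v^\perp$, let $J_v$ be the matrix solution of the Jacobi equation with $J_v(0)=0$ and $J_v'(0)={\rm Id}$. For $t<\tc(v)$ the shape operator of $\sfd_x$ at $y=\gamma_v(t)$ is $J_v'J_v^{-1}(t)$ on $\dot\gamma_v^\perp$. With $s(t):=\sinh(\sqrt Kt)/\sqrt K$ (and $s(t):=t$ if $K=0$), the Riccati equation gives
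\begin{equation}\label{eq:e}
e(x,y):=(n-1)\frac{s'(t)}{s(t)}-\tr U_{\sfd_x}(y)\geq0.
\end{equation}
Define
\[
h(v,t):={\bf 1}_{\{t<\tc(v)\}}\frac{\det J_v(t)}{s(t)^{n-1}},\qquad\qquad a(x,t):=\int_{S_x}h(v,t)\,\d\sigma_x(v).
\]
By \eqref{eq:e} both are non-increasing in $t$, and $h(v,0^+)=1$. Both are unchanged if $F$, $K$ and $t$ are rescaled together. The volume measure $\mm_x$ of the Riemannian metric $g_{\nabla\sfd_x}$ on $M_x$ satisfies
\begin{equation}\label{eq:polar}
\d\mm_x=h(v,t)s(t)^{n-1}\,\d t\,\d\sigma_x(v),\qquad\qquad c\,\mm\leq\mm_x\leq C\mm.
\end{equation}
The distortion $\tau(v)$ is the logarithm of the density of the volume element of $g_v$ with respect to $\Haus$, and $S(v):=\frac{\d}{\d t}|_{t=0}\tau(\dot\gamma_v(t))$. Thus $|\tau|\leq C$ and
\begin{equation}\label{eq:polarH}
\Haus(B_r(x))=\int_{S_x}\int_0^r{\rm e}^{-\tau(\dot\gamma_v(t))}h(v,t)s(t)^{n-1}\,\d t\,\d\sigma_x(v),\qquad\int_{S_x}{\rm e}^{-\tau}\,\d\sigma_x=n\omega_n.
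\end{equation}

\subsection{Doubling and Lipschitz approximation}
From \eqref{eq:polar} and the monotonicity of $a$ we get, for $0<r\leq R$,
\begin{equation}\label{eq:bg}
\mm(B_r(x))\leq Cr^n,\qquad\frac{\mm(B_R(x))}{R^n}\leq C\frac{\mm(B_r(x))}{r^n},\qquad a(x,r)\leq C\frac{\mm(B_r(x))}{r^n},
\end{equation}
where $C$ also depends on an upper bound for $KR^2$. In particular $\Fin(n,K,\Lambda)$ is precompact in the pointed Gromov--Hausdorff topology. If $KR^2\leq 1$ and ${\rm diam}\,M\geq2R$ we also have
\begin{equation}\label{eq:rev}
\mm(B_r(x))\leq C(r/R)^{c}\,\mm(B_R(x)).
\end{equation}
Indeed, for $3r\leq R$ the set $B_{3r}(x)\setminus B_r(x)$ contains a ball of radius $r$, whence $\mm(B_{3r}(x))\geq(1+c)\mm(B_r(x))$.

\begin{lemma}[Lipschitz approximation]\label{le:lusin}
Let $KR^2\leq1$ and let $u\in BV(M;\R^n)$ satisfy $|Du|\leq A\mm+\eta$, with $A\geq1$ and $\eta$ a non-negative measure. Then for any $x\in M$ there is a $CA$-Lipschitz map $\tilde u:M\to\R^n$ such that $\mm(B_R(x)\cap\{u\neq\tilde u\})\leq C\eta(M)$.
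\end{lemma}
\begin{proof}
We work at scales at most $CR$. By \eqref{eq:polar}, for $\lambda\in[\frac12,1]$ the contraction $\gamma_v(t)\mapsto\gamma_v(\lambda t)$ towards any point pushes $\mm$ to a measure bounded by $C\mm$. We integrate $|\d f|$ along minimizing geodesics and apply this to each of their halves, as in the segment inequality of \cite{CC96}. This gives
\[
\int_{B_r}\int_{B_r}|f(y)-f(y')|\,\d\mm\,\d\mm\leq Cr\,\mm(B_r)\,|Df|(B_{2r})
\]
for smooth $f$, and then for $f\in BV$ by approximation. Let $\mathcal M\eta(y):=\sup_{r\leq10R}\eta(B_r(y))/\mm(B_r(y))$. The usual telescoping argument (\cite[Theorem 3.2]{HK00}) gives
\[
|u(y)-u(y')|\leq C\sfd(y,y')\big(A+\mathcal M\eta(y)+\mathcal M\eta(y')\big)
\]
for Lebesgue points $y,y'\in B_R(x)$. Since $\mm(\{\mathcal M\eta>1\})\leq C\eta(M)$, it suffices to extend $u$ from the Lebesgue points in $B_R(x)\cap\{\mathcal M\eta\leq1\}$.
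\end{proof}

\subsection{Rectifiable spaces}\label{se:rect}
A metric space is $n$-rectifiable if it is covered, up to an $\Haus$-negligible set, by countably many Lipschitz images of subsets of $\R^n$. We need the following special case of \cite[Theorem 1.2]{Bate22}, whose last assertion goes back to Kirchheim \cite{Kirchheim94}.
\begin{theorem}[Bate]\label{thm:bate}
Let $X$ be a proper metric space on which $\Haus$ is locally Ahlfors $n$-regular. Assume that for some $L$ and $\Haus$-a.e.\ $x$ every tangent cone at $x$ is $L$-bi-Lipschitz equivalent to $\R^n$. Then $X$ is $n$-rectifiable. Moreover, for $\Haus$-a.e.\ $x$ the rescalings of $(X,\Haus)$ at $x$ converge in the pointed measured Gromov--Hausdorff sense to $(V_x,\Haus)$, where $V_x$ is an $n$-dimensional normed space.
\end{theorem}
On a normed space $V$ with unit ball $B$ and dual unit ball $B^*$ the Holmes--Thompson measure is $\omega_n^{-2}|B||B^*|\Haus$, the volumes being computed in dual coordinates. The Holmes--Thompson measure of $X$ is accordingly $\mm_X:=\omega_n^{-2}|B_x||B_x^*|\Haus$, where $B_x$ is the unit ball of $V_x$. If $\Haus(X)=0$, then $X$ is trivially rectifiable and $\mm_X=0$.

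\section{Estimates for the Distance Function}
Throughout this section $M\in\Fin(n,K,\Lambda)$ is fixed.

\subsection{The defect in the Laplacian comparison}
For $x\in M$ consider the vector valued measure $Z_x:=\nabla\sfd_x\,\mm_x$ and the distribution on $M\setminus\{x\}$
\[
\delta_x:=(n-1)\frac{s'}{s}(\sfd_x)\,\mm_x-\Div Z_x.
\]
Its sign expresses a Laplacian comparison like that of \cite{OS09}. No $S$-curvature appears, because the reference measure is adapted to $x$. What we need is that $\delta_x$ controls the whole singular part of the Hessian.
\begin{proposition}\label{prop:defect}
$\delta_x$ is a non-negative Radon measure on $M\setminus\{x\}$, and:
\begin{itemize}
\item[i)] $\delta_x=e(x,\cdot)\,\mm_x$ on $M_x$,
\item[ii)] $|D^2\sfd_x|\leq C\delta_x$ on $\Cut(x)$,
\item[iii)] if $0<r<R$ and $KR^2\leq1$, then $\delta_x(\{r\leq\sfd_x\leq R\})\leq CR^{n-1}\big(a(x,r/2)-a(x,2R)\big)$.
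\end{itemize}
\end{proposition}
\begin{proof}
\textbf{(i)} In polar coordinates $Z_x=\det J_v\,\partial_t\,\d t\,\d\sigma_x$, and $(\log\det J_v)'=\tr U_{\sfd_x}$.

\noindent\textbf{(ii)} Take a chart avoiding $x$ in which $\hat g$ is within a factor $2$ of the Euclidean metric. By semiconcavity $q:=\d\sfd_x$ is in $BV_{\rm loc}$, and the singular part of $Dq$ is symmetric and non-positive. This part is the restriction of $Dq$ to $\Cut(x)$.

Let $H:=\frac12(F^*)^2$, $w:=\partial_qH$ and $\varrho:=\sqrt{\det g_w}$. These are smooth functions of $(y,q)$ for $q\neq0$, with $\varrho\geq c$ and $\partial^2_qH\geq c\,{\rm Id}$. We have $Z_x=\varrho w\,\d y$ and $H(y,q(y))=\frac12$ a.e. The chain rule \cite[Theorem 3.96]{AFP00} shows that $\Div Z_x$ is a measure and allows us to compute its singular part.

Write the Cantor part of $Dq$ as $-Q|D^cq|$, with $Q\geq0$ symmetric and $|Q|=1$. Differentiating $H=\frac12$ we get $Qw=0$. Hence the Cantor part of $-\Div Z_x$ is
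\[
\big(\varrho\,\tr(\partial_q^2H\,Q)+\partial_q\varrho\cdot Qw\big)|D^cq|=\varrho\,\tr(\partial_q^2H\,Q)|D^cq|\geq c|D^cq|.
\]
At a.e.\ jump point, with unit normal $\nu$, we have $q^+-q^-=-\lambda\nu$ for some $\lambda>0$. As $H(q^+)=H(q^-)$, uniform convexity gives $w^\pm\cdot(q^\pm-q^\mp)\geq c\lambda^2$. So the density of $-\Div Z_x$ on the jump set is
\[
-(\varrho^+w^+-\varrho^-w^-)\cdot\nu=\lambda^{-1}\big(\varrho^+w^+\cdot(q^+-q^-)+\varrho^-w^-\cdot(q^--q^+)\big)\geq c\lambda.
\]
This proves $(ii)$ and, together with $(i)$, that $\delta_x\geq0$.

\noindent\textbf{(iii)} Let $\psi$ be Lipschitz, supported in $[r/2,2R]$, equal to $1$ on $[r,R]$ and monotone on the two remaining intervals. Since $Z_x$ has bounded density, we can test $\delta_x$ against the Lipschitz function $(\psi s^{1-n})(\sfd_x)$. We obtain
\[
\int(\psi s^{1-n})(\sfd_x)\,\d\delta_x=\int(\psi's^{1-n})(\sfd_x)\,\d\mm_x\stackrel{\eqref{eq:polar}}=\int\psi'(t)a(x,t)\,\d t\leq a(x,r/2)-a(x,2R),
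\]
and the claim follows from $s(R)\leq CR$.
\end{proof}

\subsection{Mixed derivatives}
For $y=\gamma_v(t)\in M_x$, with $v\in S_x$ and $t<\tc(v)$, put
\[
L_x(y):=-\partial_x\tfrac12\sfd^2(x,y)=t\,g_v(v,\cdot)\in T_x^*M.
\]
Thus $L_x$ is the inverse of $\exp_x$ followed by the Legendre transform, which is $C$-bi-Lipschitz. It is a diffeomorphism of $M_x$ onto its image and $F^*(L_x(y))=\sfd(x,y)$. Since $h\leq1$,
\begin{equation}\label{eq:jac}
|\det\d L_x|\geq c\qquad\text{on }M_x\cap B_R(x),\quad\text{provided }KR^2\leq1.
\end{equation}
For $R\geq2$ we introduce the annulus $A_R(x):=\{1/R\leq\sfd_x\leq R\}$ and the quantity
\[
\Def(o,R):=\int_{B_R(o)}\big(a(x,1/R)-a(x,R)\big)\,\d\mm(x),
\]
which is non-negative and non-decreasing in $R$. The following is our basic estimate.
\begin{proposition}[Variation of $L_x$]\label{prop:mixed}
Let $R\geq2$ and $KR^2\leq1$. Then for a.e.\ $x$ the map $L_x$ is in $BV_{\rm loc}(M\setminus\{x\})$ and $|DL_x|\leq C\mm+\eta_x$ on $A_R(x)$, where the non-negative measures $\eta_x$ satisfy
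\[
\int_{B_R(o)}\eta_x(A_R(x))\,\d\mm(x)\leq CR^n\,\Def(o,2R)\qquad\forall o\in M.
\]
\end{proposition}
\begin{proof}
Let $\delta$ be the measure $\d\delta_x(y)\,\d\mm(x)$ on the complement of the diagonal, and let $\delta^T$ be its image under $(x,y)\mapsto(y,x)$. By semiconcavity, $L(x,y):=L_x(y)=-\sfd\,\partial_x\sfd$ is locally $BV$ off the diagonal. By slicing (\cite[Theorem 3.103]{AFP00}), $L_x$ is locally $BV$ for a.e.\ $x$, and $\d|DL_x|(y)\,\d\mm(x)$ is bounded by $C|D_yL|$. We claim that
\begin{equation}\label{eq:claim}
|D_yL|\leq C\,\mm\otimes\mm+CR\,(\delta+\delta^T)\qquad\text{on }\{1/R\leq\sfd\leq R\}.
\end{equation}

\noindent\textbf{On the cut locus.} Here the matrix valued measure $D^2\sfd$ is singular, hence non-positive. Its off-diagonal block is then bounded by the diagonal ones. By Fubini's theorem and point $(ii)$ of Proposition \ref{prop:defect},
\[
|D_yL|\leq CR\,|D_xD_y\sfd|\leq CR\big(|D_y^2\sfd|+|D_x^2\sfd|\big)\leq CR\,(\delta+\delta^T).
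\]

\noindent\textbf{Outside the cut locus.} Fix $y\in M_x$, put $t:=\sfd(x,y)$, and let $z$ be the midpoint of $x$ and $y$. The function
\[
(x',y')\quad\mapsto\quad\sfd(x',z)+\sfd(z,y')-\sfd(x',y')
\]
is non-negative, is smooth near $(x,y)$ and vanishes at $(x,y)$. Its Hessian there is thus non-negative, and the norm of the off-diagonal block $-\partial_x\partial_y\sfd$ is bounded by the traces of the diagonal blocks. By \eqref{eq:hessdiff} and \eqref{eq:e}, the trace of the $yy$ block with respect to $g_{\nabla\sfd_x}$ is
\[
\tr U_{\sfd_z}(y)-\tr U_{\sfd_x}(y)\leq(n-1)\frac{s'}{s}(t/2)+e(x,y)\leq\frac Ct+e(x,y).
\]
The same holds for the $xx$ block, with $e(y,x)$. Therefore $|\partial_yL|\leq C+Ct\big(e(x,y)+e(y,x)\big)$, and point $(i)$ of Proposition \ref{prop:defect} completes the proof of \eqref{eq:claim}.

\medskip

Now let $\eta_x$ be the positive part of $|DL_x|-C\mm$, with $C$ large enough. Since $x\in B_R(o)$ and $y\in A_R(x)$ imply $y\in B_{2R}(o)$, from \eqref{eq:claim} we get
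\[
\int_{B_R(o)}\eta_x(A_R(x))\,\d\mm(x)\leq CR\int_{B_{2R}(o)}\delta_x(A_R(x))\,\d\mm(x).
\]
We conclude by point $(iii)$ of Proposition \ref{prop:defect}.
\end{proof}

\section{Proof of the Main Result}

\subsection{Setting}\label{se:setting}
We first study the sequences which will arise by blow-up.
\begin{definition}[Flat sequences]
Let $M_i\in\Fin(n,K_i,\Lambda)$ and $o_i\in M_i$, and put $\sfb_i:=\mm_i(B_1(o_i))$. The sequence $(M_i,o_i)$ is \emph{flat} if $K_i\to0$, ${\rm diam}\,M_i\to\infty$ and
\[
\Def(o_i,R)=o(\sfb_i^2)\qquad\text{for every }R\geq2.
\]
\end{definition}
No lower bound on $\sfb_i$ is required. From here to the end of Section \ref{se:normed} a flat sequence is fixed. By \eqref{eq:bg} we have $\sfb_i\leq C$, and every ball of fixed radius at bounded distance from $o_i$ has measure comparable to $\sfb_i$.

\subsection{Lipschitz replacement and degree}
\begin{lemma}\label{le:good}
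There are Borel sets $G_i\subset M_i$ and, for $x\in G_i$, $C$-Lipschitz maps $\tilde L_x:M_i\to T_x^*M_i$ with the following property. If $N_x$ is the set where $L_x$ is undefined or differs from $\tilde L_x$, then for every $R$
\[
\mm_i(B_R(o_i)\setminus G_i)=o(\sfb_i),\qquad\qquad\sup_{x\in G_i\cap B_R(o_i)}\mm_i(N_x\cap B_R(x))=o(\sfb_i).
\]
\end{lemma}
\begin{proof}
Choose $R_i\to\infty$ so slowly that $K_iR_i^2\leq1$ and $R_i^n\Def(o_i,2R_i)\leq\eps_i^2\sfb_i^2$ for some positive $\eps_i\to0$. Apply Proposition \ref{prop:mixed} with $R=R_i$. Let $G_i$ consist of those $x\in B_{R_i}(o_i)$ for which its conclusion holds with $\eta_x(A_{R_i}(x))\leq\eps_i\sfb_i$. Then $\mm_i(B_{R_i}(o_i)\setminus G_i)\leq C\eps_i\sfb_i$.

Let $\chi$ be a cut-off function supported in $[1/R_i,R_i]$ and equal to $1$ on $[2/R_i,R_i/2]$, with $t|\chi'(t)|\leq C$. For $x\in G_i$ the map $u:=\chi(\sfd_x)L_x$ satisfies $|Du|\leq C\mm_i+\eta_x|_{A_{R_i}(x)}$. Let $\tilde L_x:=\tilde u$ be given by Lemma \ref{le:lusin}. Then
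\[
\mm_i(N_x\cap B_{R_i/2}(x))\leq C\eps_i\sfb_i+\mm_i(B_{2/R_i}(x)),
\]
and the last term is $o(\sfb_i)$ by \eqref{eq:rev}.
\end{proof}
We call \emph{good} the points of $G_i$ within a fixed distance from $o_i$. All the estimates below are uniform among such points. By the lemma, for large $i$ the set $N_x$ contains no ball of given radius at bounded distance from $o_i$. Hence
\begin{equation}\label{eq:proper}
F^*(\tilde L_x(y))-\sfd(x,y)\to0\qquad\text{uniformly for $x$ good and }y\in B_R(x).
\end{equation}
Put $D_R(x):=\{p\in T_x^*M_i:F^*(p)<R\}$. By \eqref{eq:proper}, for large $i$ the restriction of $\tilde L_x$ to $B_{2R}(x)$ has a well defined degree mod $2$ over $D_R(x)$. Recall that the degree of a Lipschitz map is obtained by counting the preimages of almost any point.

\begin{proposition}[Most geodesics are long]\label{prop:degree}
We have $\liminf_i\sfb_i>0$. Moreover, for every $R$ and for $x$ good, the above degree is $1$ for large $i$, and
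\begin{equation}\label{eq:onto}
\Leb\big(D_R(x)\setminus L_x(B_R(x)\setminus N_x)\big)\to0.
\end{equation}
\end{proposition}
\begin{proof}
Put $N:=N_x\cap B_{2R}(x)$, so that $\Leb(\tilde L_x(N))=o(\sfb_i)$. As $L_x$ is injective, a point of $D_R(x)\setminus\tilde L_x(N)$ has exactly one preimage in $B_{2R}(x)$ if it lies in $L_x(B_R(x)\setminus N)$, and none otherwise. By \eqref{eq:jac} the measure of $L_x(B_R(x)\setminus N)$ is at least a fixed multiple of $\sfb_i$. So for large $i$ the first case occurs on a set of positive measure, and the degree is $1$.

It follows that $D_R(x)\subset\tilde L_x(B_{2R}(x))$. This gives \eqref{eq:onto}. It also gives $cR^n\leq\mm_i(B_{2R}(x))$, whence the lower bound on $\sfb_i$.
\end{proof}

\begin{lemma}\label{le:orient}
For every $R$ the ball $B_R(o_i)$ is orientable for large $i$.
\end{lemma}
\begin{proof}
It suffices to consider balls $B_R(x)$ with $x$ good. Suppose that these are non-orientable along a subsequence. Let $\hat M_i$ be the orientation cover, with the lifted metric, and let $\hat x,\hat x'$ be the lifts of $x$. The preimage $B_R(\hat x)\cup B_R(\hat x')$ of $B_R(x)$ is connected, so $\sfd(\hat x,\hat x')<2R$.

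Identify $T_{\hat x}\hat M_i$ with $T_xM_i$ and put $I:=\{tv:v\in S_x,\ 0<t<\tc(v)\}$. Almost every $y\in B_1(x)$ is $\exp_x\xi_0$ for a unique $\xi_0\in I$. The lift of $y$ other than $\exp_{\hat x}\xi_0$ can be written as $\exp_{\hat x}\xi$, with $\xi$ minimizing in $\hat M_i$ and $F(\xi)<2R+1$. Since $\exp_x\xi=y$ and $\xi\neq\xi_0$, we have $\xi\notin I$.

By \eqref{eq:onto} these vectors $\xi$ form a set of measure $o(1)$. The Jacobian of $\exp_{\hat x}$ is at most $C$ on this set, because $\hat M_i\in\Fin(n,K_i,\Lambda)$. Thus $\mm_i(B_1(x))\to0$, which contradicts Proposition \ref{prop:degree}.
\end{proof}
We fix orientations on balls around $o_i$ whose radii tend to infinity, and orient the cotangent spaces by the duals of positive bases. The Jacobian of $L_x$ is positive near $x$ and does not vanish along radial geodesics before the cut point, so it is positive. The proof of Proposition \ref{prop:degree} then shows that the \emph{integer} degree of $\tilde L_x|_{B_{2R}(x)}$ over $D_R(x)$ is $1$.

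\subsection{Bi-Lipschitz charts on the limit}
Assume that $(M_i,o_i)\to(Y,o)$, pick good points $x_i$, and identify $T_{x_i}^*M_i$ with $\R^n$ by an orientation preserving $\hat g$-isometry. Up to a subsequence, $\tilde L_i:=\tilde L_{x_i}$ converges locally uniformly to a $C$-Lipschitz map $\ell:Y\to\R^n$.
\begin{proposition}\label{prop:bilip}
The map $\ell$ is a $C$-bi-Lipschitz bijection of $Y$ onto $\R^n$.
\end{proposition}
\begin{proof}
Surjectivity follows from $D_R(x_i)\subset\tilde L_i(B_{2R}(x_i))$. Let $y,y'\in Y$, $r>\sfd(y,y')$ and $y_i\to y$. Put $u:=(r-\sfd_y)^+$ and $u_i:=(r-\sfd_{y_i})^+$, and for a.e.\ $p\in\R^n$ define
\[
w_i(p):=\sum_{z\in\tilde L_i^{-1}(p)}u_i(z)\,{\rm sgn}\det\d\tilde L_i(z).
\]
These functions are bounded in $L^1$ and supported in a fixed ball. Let $\zeta\in C_c^\infty(\R^n;\R^n)$ and let $\alpha$ be the contraction of the volume form with $\zeta$. The area formula and Stokes' theorem give
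\[
\Big|\int w_i\,{\rm div}\zeta\Big|=\Big|\int\d u_i\wedge\tilde L_i^*\alpha\Big|\leq C\int_{B_r(y_i)}|\zeta|\circ\tilde L_i\,\d\mm_i\leq C\|\zeta\|_{L^1}+o(1)\|\zeta\|_{L^\infty}.
\]
In the last step we used \eqref{eq:jac} and injectivity outside $N_{x_i}$. Hence $(w_i)$ is bounded in $BV$, and a subsequence converges in $L^1$ to a $C$-Lipschitz function $w$.

Fix $R$ so large that $B_R(x_i)\supset B_{r+1}(y_i)$ for all $i$, and put $N:=N_{x_i}\cap B_R(x_i)$. We have $w_i\circ\tilde L_i=u_i$ at a.e.\ point of $B_R(x_i)\setminus N$ whose image is not in $\tilde L_i(N)$. By \eqref{eq:jac} the remaining points have measure $o(1)$. Using \eqref{eq:jac} once more we get
\[
\int_{B_R(x_i)}|u_i-w\circ\tilde L_i|\,\d\mm_i\to0.
\]
The integrands are equi-Lipschitz and the measures do not collapse, so $u=w\circ\ell$ on $B_r(y)$. Therefore $\sfd(y,y')=u(y)-u(y')\leq C|\ell(y)-\ell(y')|$.
\end{proof}

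\subsection{The limit measures}\label{se:normed}
We now identify the limit of the Holmes--Thompson measures when $Y$ is a normed space. The norm need be neither smooth nor strictly convex.
\begin{proposition}[Holmes--Thompson measure]\label{prop:HT}
Assume that $(M_i,o_i)\to(V,0)$, where $(V,\|\cdot\|)$ is an $n$-dimensional normed space, and that $\mm_i$ converges to a translation invariant measure. Then the limit is the Holmes--Thompson measure of $V$.
\end{proposition}
\begin{proof}
Orient $V$ so that $\ell$ preserves the orientation, fix positive linear coordinates $z$, and write the limit measure as $\theta\,\d z$. We have to show that $\omega_n\theta=|B^*|$.

The maps $\Phi_i:=\ell^{-1}\circ\tilde L_i$ are $C$-Lipschitz and converge to the identity of $V$. For every $R$ and large $i$, the restriction of $\Phi_i$ to $B_{2R}(o_i)$ has degree one over $B_R(0)$. Below we restrict $\Phi_i$ to $B_{20}(o_i)$.

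Suppose that $u_i^0,\ldots,u_i^n$ are equi-Lipschitz functions on $B_{20}(o_i)$ converging to $u^0,\ldots,u^n$, with $u_i^0$ supported in $B_2(o_i)$. Then
\begin{equation}\label{eq:weak}
\int_{M_i}u_i^0\,\d u_i^1\wedge\cdots\wedge\d u_i^n\to\int_Vu^0\,\d u^1\wedge\cdots\wedge\d u^n.
\end{equation}
Indeed, replace the $u_i^k$'s by $u^k\circ\Phi_i$ one at a time. Each replacement changes the integral by $o(1)$, as an integration by parts shows for $k\geq1$. After all of them the two sides agree, since $\Phi_i$ has degree one.

\noindent\textbf{Regularization.} Fix non-negative, non-zero functions $\varphi\in C_c^\infty(B_1(0))$ and $\psi\in C_c^\infty((1,2))$, and put $c_\psi:=n\int\psi(t)t^{n-1}\d t$. Let $k_\rho$ be a standard mollifier on $V$ supported in $B_\rho(0)$, with $\rho$ small. In the rest of the proof constants may depend on $V,\varphi,\psi$ but not on $\rho$, and $i$ is large depending on $\rho$.

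For $\|z\|<10$ let $\nu_{i,z}$ be the probability measure proportional to $k_\rho(z-\Phi_i(\cdot))\,\mm_i$. It depends smoothly on $z$. Since $(\Phi_i)_*\mm_i\to\theta\,\d z$ and $\theta>0$, the total variation of $\partial_z\nu_{i,z}$ is at most $C/\rho$. Define
\[
f_i(x,z):=\int\tfrac12\sfd^2(x,y)\,\d\nu_{i,z}(y),\qquad\lambda_{i,x}(z):=-\partial_xf_i(x,z)=\int L_x\,\d\nu_{i,z}\in T_x^*M_i.
\]
Consider the $n$-forms on $M_i$
\[
\Omega_i(x,z):=\partial_{z_1}\lambda_{i,x}(z)\wedge\cdots\wedge\partial_{z_n}\lambda_{i,x}(z).
\]
We shall compute in two ways
\[
I_i:=\int_V\Big(\int_{M_i}\varphi(\Phi_i(x))\,\psi(\|z-\Phi_i(x)\|)\,\Omega_i(x,z)\Big)\d z.
\]
Only points $x\in B_2(o_i)$ and $\|z\|<3$ contribute, and for them $|\Omega_i|\leq C\rho^{-n}$.

\noindent\textbf{Integrating first in $z$.} Points $x\notin G_i$ contribute $o(1)$, so let $x$ be good. Replacing $L_x$ with $\tilde L_x$ changes $\lambda_{i,x}$ and $\partial_z\lambda_{i,x}$ by $o(1)$. The oscillation of $\tilde L_x$ on the support of $\nu_{i,z}$ is at most $C\rho$, and $\partial_z\nu_{i,z}$ has total mass zero. Consequently
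\begin{equation}\label{eq:lambda}
|\partial_z\lambda_{i,x}|\leq C,\qquad\qquad|\lambda_{i,x}(z)-\tilde L_x(y)|\leq C\rho\quad\text{if }\|z-\Phi_i(y)\|\leq\rho.
\end{equation}
With \eqref{eq:proper}, this gives $|F^*(\lambda_{i,x}(z))-\|z-\Phi_i(x)\||\leq C\rho$. In particular, for $\rho$ small the degree of $\lambda_{i,x}$ over $D_2(x)$ is well defined.

By \eqref{eq:lambda}, the linear homotopy between $\lambda_{i,x}\circ\Phi_i$ and $\tilde L_x$ keeps $\partial B_5(x)$ away from $D_2(x)$. Both $\tilde L_x$ and $\Phi_i$ have degree one, hence so has $\lambda_{i,x}$. In positive coordinates around $x$ we have $\Omega_i=\det(\partial_z\lambda_{i,x})\,\d x$, and thus
\[
\int\psi\big(F^*(\lambda_{i,x}(z))\big)\,\Omega_i(x,z)\,\d z=\Big(\int_{T_x^*M_i}\psi(F^*(p))\,\d p\Big)\d x=c_\psi\,\omega_n\,\d\mm_i(x).
\]
By the first bound in \eqref{eq:lambda}, replacing $F^*(\lambda_{i,x}(z))$ with $\|z-\Phi_i(x)\|$ costs at most $C\rho$. Therefore
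\begin{equation}\label{eq:first}
\limsup_{i\to\infty}\Big|I_i-c_\psi\,\omega_n\,\theta\int\varphi\,\d z\Big|\leq C\rho.
\end{equation}

\noindent\textbf{Integrating first in $x$.} Put $W:=\frac12\|\cdot\|^2$ and $W_\rho:=W*k_\rho$. For fixed $z$, the form $\Omega_i(\cdot,z)$ is the wedge product of the differentials of the functions $-\partial_{z_k}f_i(\cdot,z)$. For fixed $\rho$ these functions are equi-Lipschitz and converge to $x\mapsto-\partial_kW_\rho(z-x)$. By \eqref{eq:weak} and dominated convergence,
\begin{equation}\label{eq:second}
\lim_{i\to\infty}I_i=\int\varphi\,\d z\int\psi(\|z\|)\det D^2W_\rho(z)\,\d z.
\end{equation}
As $\rho\downarrow0$ the convex functions $W_\rho$ converge to $W$ locally uniformly, so their Monge--Amp\`ere measures converge weakly (\cite[Lemma 1.2.3]{Gutierrez01}). The subdifferential of $W$ maps $\{\|z\|\leq t\}$ onto $tB^*$. Hence the last integral in \eqref{eq:second} tends to $c_\psi|B^*|$. Comparing with \eqref{eq:first} we conclude that $\omega_n\theta=|B^*|$.
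\end{proof}

For the Hausdorff measure we use instead that the Jacobian of the exponential map is almost Euclidean along long geodesics.
\begin{proposition}[Hausdorff measure]\label{prop:H}
Assume that $S_i\to0$ uniformly on unit vectors. Then there are $x_i\in B_1(o_i)$ such that $\Haus(B_1(x_i))\to\omega_n$.
\end{proposition}
\begin{proof}
The Liouville measure on the unit sphere bundle is invariant under the geodesic flow and comparable to $\d\sigma_x\,\d\mm_i(x)$. Fix $R\geq4$. By Lemma \ref{le:good} and \eqref{eq:onto}, the unit vectors over $B_{2R}(o_i)$ with $\tc\leq2R$ have measure $o(1)$. By invariance, all unit vectors $v$ over $B_1(o_i)$ outside a set of measure $o(1)$ satisfy $\tc(\dot\gamma_v(-R))>2R$.

For such $v$, let $U_\pm$ be the shape operators of $\sfd_{\gamma_v(\pm R)}$ along $\gamma_v|_{[0,1]}$. The sum of these two distance functions is minimal along $\gamma_v$, so $\tr U_-+\tr U_+\geq0$ by \eqref{eq:hessdiff}. For large $i$, \eqref{eq:e} gives $\tr U_\pm\leq C/R$. Hence $|\tr U_-|\leq C/R$.

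Let $P$ solve $P'=U_-P$ with $P(0)={\rm Id}$. It is a matrix Jacobi field with $P^TP'$ symmetric, and $|\log\det P|\leq C/R$ on $[0,1]$. Reduction of order gives $J_v(t)=P(t)\int_0^t(P^TP)^{-1}$. By Minkowski's determinant inequality,
\[
\det J_v(1)\geq\det P(1)\Big(\int_0^1(\det P)^{-\frac2{n-1}}\,\d t\Big)^{n-1}\geq{\rm e}^{-C/R}.
\]
As $R$ is arbitrary, $h(\cdot,1)\to1$ in measure over $B_1(o_i)$. Since $\liminf_i\sfb_i>0$, we can choose $x_i\in B_1(o_i)$ with $\int(1-h(v,1))\,\d\sigma_{x_i}\to0$. The conclusion follows from \eqref{eq:polarH} and the monotonicity of $h$.
\end{proof}

\subsection{Blow-up and conclusion}
Let now $(M_i,o_i)\to(X,o)$ be as in Theorem \ref{thm:main}. After rescaling we can assume that $K\leq1$. It is enough to prove convergence of the measures along a subsequence of any given subsequence. So, with $\sfb_i:=\mm_i(B_1(o_i))$, we may assume that
\[
\sfb_i\to\sfb\in[0,\infty),\qquad\qquad\sfb_i^{-1}\mm_i\to\mu.
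\]
By \eqref{eq:bg} the measure $\mu$ is locally doubling, has full support and satisfies
\begin{equation}\label{eq:lower}
\mu(B_r(x))\geq c\,\mu(B_1(x))\,r^n\qquad\forall x\in X,\ r\leq1.
\end{equation}
Let $X_0$ be the set of points $x$ such that $\limsup_{r\downarrow0}r^{-n}\mu(B_r(x))<\infty$.

\begin{lemma}[Blow-ups are flat]\label{le:blow}
After passing to a subsequence, the following holds for $\mu$-a.e.\ $x\in X_0$. If $x_i\to x$, $r_j\downarrow0$ and $i(j)\to\infty$ fast enough, then $(M_{i(j)},r_j^{-1}F,x_{i(j)})$ is a flat sequence.
\end{lemma}
\begin{proof}
By the last bound in \eqref{eq:bg} we can assume that, for each rational $t\in(0,1)$, the measures $\sfb_i^{-2}a(\cdot,t)\,\mm_i$ converge to $\alpha_t\mu$, where
\begin{equation}\label{eq:alpha}
0\leq\alpha_t(y)\leq Ct^{-n}\mu(B_{2t}(y))\qquad\text{for $\mu$-a.e.\ }y.
\end{equation}
The functions $\alpha_t$ are non-increasing in $t$. By \eqref{eq:alpha} they have a finite limit as $t\downarrow0$ at a.e.\ point of $X_0$. By Egorov's theorem, almost all of $X_0$ is covered by countably many sets $E\subset X_0$ on which this convergence is uniform. Let $x\in E$ be a $\mu$-density point of one of them.

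Fix $R\geq2$, and for small $r$ pick rationals $t\in(\frac r{2R},\frac rR)$ and $t'\in(Rr,2Rr)$. Then
\[
\limsup_{i\to\infty}\sfb_i^{-2}\int_{B_{Rr}(x_i)}\big(a(\cdot,r/R)-a(\cdot,Rr)\big)\,\d\mm_i\leq\int_{B_{2Rr}(x)}(\alpha_t-\alpha_{t'})\,\d\mu.
\]
The right hand side is $o(r^n)$ as $r\downarrow0$. Indeed, on $E$ the integrand tends to $0$ uniformly, and $\mu(B_{2Rr}(x))=O(r^n)$. The rest of the ball has measure $o(r^n)$, and there the integrand stays bounded, by \eqref{eq:alpha} and because $x\in X_0$.

Now rescale the metric by $r^{-1}$. The above says that in the rescaled manifolds $\limsup_i\sfb_i^{-2}\Def(x_i,R)$ tends to $0$ with $r$. By \eqref{eq:lower}, for large $i$ the rescaled unit ball around $x_i$ has measure at least $c\,\mu(B_1(x))\,\sfb_i$. Finally $Kr^2\to0$, and the rescaled diameters diverge, because $X_0\neq\emptyset$ prevents $X$ from being a point. A diagonal argument over integer values of $R$ gives the claim.
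\end{proof}
If $i(j)$ grows fast enough, the rescaled manifolds have the same limits as the rescalings of $X$ at $x$, and the same is true for any convergent sequence of measures on them. We can now conclude.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{The case $\mu(X_0)=0$.} By the standard density estimates, $\Haus(X\setminus X_0)=0$, and \eqref{eq:lower} gives $\Haus\ll\mu$. Hence $\Haus(X)=0$. Moreover $\sfb=0$, since otherwise the first bound in \eqref{eq:bg} would give $X_0=X$. Thus $\mm_i\to0=\mm_X$.

\noindent\textbf{The case $\mu(X_0)>0$.} Take a flat sequence given by Lemma \ref{le:blow}. Since $x\in X_0$, its unit balls have measure $O(\sfb_{i(j)})$. Proposition \ref{prop:degree} then gives $\sfb>0$.

So $\mm_i\to\sfb\mu$, and this measure is locally Ahlfors $n$-regular by \eqref{eq:bg} and \eqref{eq:lower}. In particular $X_0=X$ and $\sfb\mu=\theta\Haus$, with $\theta$ and $1/\theta$ locally bounded. At a.e.\ point every tangent cone is the limit of a flat sequence, hence $C$-bi-Lipschitz equivalent to $\R^n$ by Proposition \ref{prop:bilip}. By Theorem \ref{thm:bate}, $X$ is $n$-rectifiable.

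Let $x$ be a Lebesgue point of $\theta$ at which Lemma \ref{le:blow} and the last claim of Theorem \ref{thm:bate} apply. We obtain a flat sequence converging to $V_x$ whose Holmes--Thompson measures converge to $\theta(x)\Haus$. Proposition \ref{prop:HT} gives $\theta(x)=\omega_n^{-2}|B_x||B_x^*|$. This means that $\sfb\mu=\mm_X$.
\end{proof}

\begin{proof}[Proof of point $(i)$ of Theorem \ref{thm:S}]
The Hausdorff measures of the $M_i$'s are comparable to the $\mm_i$'s. Thus there is nothing to prove if $\Haus(X)=0$. Otherwise they subconverge to $\theta'\Haus$, with $\theta'$ locally bounded. Blow up as above at a Lebesgue point $x$ of $\theta'$. We get a flat sequence converging to $V_x$, whose Hausdorff measures converge to $\theta'(x)\Haus$ and whose $S$-curvatures are bounded by $\kappa r_j\to0$. Unit balls of $V_x$ have Hausdorff measure $\omega_n$ and negligible boundary, so Proposition \ref{prop:H} gives $\theta'(x)=1$.
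\end{proof}

\appendix
\section{Notes on topological stability}
Here we prove point $(ii)$ of Theorem \ref{thm:S}. Since $X$ is compact and the $M_i$'s are connected, they are closed for large $i$. The first step is to obtain approximate charts at every point and every small scale.
\begin{lemma}\label{le:charts}
There is $L=L(n,\Lambda)$ such that for each $\eps>0$ there are $i_0$ and $r_0>0$ with the following property. For $i\geq i_0$, $r\leq r_0$ and $x\in M_i$ there are maps $\alpha:B_r(x)\to D$ and $\beta:D\to M_i$, where $D:=B_{Lr}(0)\subset\R^n$, such that
\[
|\alpha(y)-\alpha(y')|\leq L\sfd(y,y')+\eps r,\qquad\sfd(\beta(p),\beta(p'))\leq L|p-p'|+\eps r,\qquad\sfd(\beta(\alpha(y)),y)\leq\eps r.
\]
\end{lemma}
\begin{proof}
By compactness and Proposition \ref{prop:bilip}, it suffices to show that \emph{every} sequence $(M_{i(j)},r_j^{-1}F,x_j)$ with $i(j)\to\infty$ and $r_j\to0$ is flat.

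Given a small $\eps'>0$, choose $\rho>0$ such that $\kappa\rho+K\rho^2\leq\eps'$ and all balls of radius $\rho$ in $X$ have Hausdorff measure at least $(1-\eps')\omega_n\rho^n$. By point $(i)$ of Theorem \ref{thm:S} and the compactness of $X$, for large $i$ the same holds in $M_i$ with $2\eps'$ in place of $\eps'$. Then \eqref{eq:polarH} and the monotonicity of $h$ give
\[
\int\big(1-h(v,\rho/2)\big)\,\d\sigma_x(v)\leq C\eps'\qquad\forall x\in M_i.
\]
Thus for $t,t'\leq\rho/2$ we have $|a(x,t)-a(x,t')|\leq C\eps'$ and $\mm_i(B_t(x))\geq ct^n$. As $\eps'$ is arbitrary, flatness follows.
\end{proof}

\begin{lemma}[Uniform local contractibility]\label{le:lgc}
There is $r_1>0$ such that for large $i$, $r\leq r_1$ and $k\leq n$, every continuous map from $S^k$ to a ball $B_r(x)\subset M_i$ is null-homotopic in $B_{Cr}(x)$.
\end{lemma}
\begin{proof}
Call a map $f$ $\eta$-continuous if $\limsup_{z'\to z}\sfd(f(z'),f(z))\leq\eta$ for every $z$. We use Lemma \ref{le:charts} with some $\eps<1$ to be chosen.

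Let $\Delta$ be a simplex with barycenter $0$, and let $f:\partial\Delta\to M_i$ be $\eta$-continuous, with image of diameter less than $r\leq r_0$. Setting $f(tz):=\beta(t\alpha(f(z)))$ for $z\in\partial\Delta$ and $0\leq t<1$, we extend it to a $C(\eta+\eps r)$-continuous map on $\Delta$, with image of diameter less than $Cr$.

Suppose next that $\dim\Delta\leq n+1$ and that $f:\Delta\to M_i$ is $r$-continuous, with $f|_{\partial\Delta}$ continuous and $r\leq r_0/C$. Triangulate $\Delta$ so finely that the image of each simplex has diameter less than $3r$. Keep $f$ on $\partial\Delta$ and on the vertices, and redefine it on the other simplices by the above extension, in order of increasing dimension. The new map is within $Cr$ of $f$ and is $C\eps r$-continuous. We fix $\eps$ so that here $C\eps\leq\frac12$.

Given a continuous map from $S^k=\partial\Delta$ to $B_r(x)$, we extend it once and then iterate the second construction. The resulting maps converge uniformly to a continuous extension with values in $B_{Cr}(x)$.
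\end{proof}

\begin{proof}[Proof of point $(ii)$ of Theorem \ref{thm:S}]
The conclusion of Lemma \ref{le:lgc} also holds in the closed manifold $X$. Petersen \cite{Petersen90} proved that compact spaces of dimension at most $n$, with a common local contractibility function up to dimension $n$, are homotopy equivalent if they are Gromov--Hausdorff close enough. Moreover, the equivalences can be taken to be almost isometries and the homotopies to have small tracks. Hence for each $\eps>0$ and large $i$ there is an $\eps$-homotopy equivalence $M_i\to X$, i.e.\ one whose homotopies have tracks of diameter less than $\eps$ when measured in $X$.

By the $\alpha$-approximation theorem there is $\eps>0$, depending only on $X$, such that any $\eps$-homotopy equivalence from a closed $n$-manifold to $X$ is homotopic to a homeomorphism. This is \cite{CF79} for $n\geq5$, \cite{FW91} for $n=4$, and \cite{Jakobsche88} together with the Poincar\'e conjecture, proved by Perelman, for $n=3$. For $n=2$, homotopy equivalent closed surfaces are homeomorphic.
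\end{proof}

\end{document}
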